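\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm,booktabs}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathcal{R}}
\newcommand{\eq}{\pi^{eq}}
\newcommand{\hg}{\hat\gamma}
\newcommand{\hb}{\hat\beta}
\newcommand{\og}{\overline{\gamma}}
\newcommand{\PRSR}{\textsc{PRSR}}

\title{A Short Proof of Strong Optimality for\\ Prediction-Specific Randomized Ski Rental}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An algorithm with predictions is \emph{strongly-optimal} if its consistency and robustness are Pareto optimal both in the worst case and under each individual prediction. Li, Christianson, and Li introduced this notion and showed that their randomized ski rental algorithm, \PRSR, attains it as the purchase price $b$ tends to infinity. Their proof combines perturbation arguments with linear programming duality and treats small and large predictions by different methods. We give a short, self-contained proof. It rests on one comparison between cumulative purchase probabilities, which applies to all predictions. The proof also removes the limit: \PRSR{} is exactly strongly-optimal for every $b$ for which it is defined.
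\end{abstract}

\section{Introduction}

A prediction of the future can help an online algorithm, provided that the algorithm is protected when the prediction fails~\cite{KPS,LV}. These two goals are measured by \emph{consistency}, the competitive ratio under a correct prediction, and \emph{robustness}, the competitive ratio under an arbitrary one. Both take a supremum over predictions, so an algorithm can have the best possible tradeoff and still respond poorly to most predictions.

Li, Christianson, and Li~\cite{LCL} therefore ask for Pareto optimality under each prediction as well. They meet this requirement for several problems. In deterministic ski rental and one-max search, a decision is a single threshold, and their proofs compare thresholds directly. In randomized ski rental, a decision is a probability distribution, and the strong optimality of their explicit algorithm \PRSR{} \cite[Theorem~5.3]{LCL} is their main technical theorem. Its proof uses seven lemmas, two auxiliary theorems, two primal--dual pairs of linear programs, and the asymptotic bounds of~\cite{KPS,WZ}. This leads us to ask:

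\begin{center}
\textit{Can the strong optimality of \PRSR{} be read directly from the shape of its output?}
\end{center}

We show that it can. Table~\ref{tab} compares the two proofs.

\begin{table}[h]
\centering\small
\caption{Two proofs that \PRSR{} is strongly-optimal.}\label{tab}
\begin{tabular}{l|l|l}
\toprule
 & \textbf{Li et al.~\cite{LCL}} & \textbf{This work}\\
\midrule
Predictions $y<b$ & Perturbation and LP duality & Lemma~\ref{lem:compare}\\
Predictions $y\ge b$ & Exchange arguments & Lemma~\ref{lem:compare}\\
Weak optimality & Bounds from \cite{KPS,WZ} & Lemma~\ref{lem:compare} and two test distributions\\
Purchase price & $b\to\infty$ & Every admissible $b$\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Contributions}

\textbf{Theoretical Results.} Theorem~\ref{thm:main} proves that \PRSR, unchanged, is strongly-optimal for every admissible price and robustness parameter, and gives its exact consistency and robustness. Along the way we check that the linear systems in the algorithm have unique solutions and that these are probability distributions. No outside result is used.

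\textbf{Techniques and Methodology.} The cumulative purchase probability of any robust algorithm lies below a geometric envelope. That of \PRSR{} follows the envelope and then stays flat until the predicted day. As a consequence, the extra cost of a competitor on that day is a sum of two nonnegative terms, and one of them is positive if the competitor has better robustness (Lemma~\ref{lem:compare}). Because we compare with the given distribution, we never have to derive the support or the binding constraints of an unknown optimum.

\subsection{Related Work}

\textbf{Ski Rental with ML Predictions.} Geometric purchase distributions go back to Karlin et al.~\cite{KMMO}. Kumar et al.~\cite{KPS} adapted them to predictions, and Wei and Zhang~\cite{WZ} proved the resulting tradeoff optimal as $b\to\infty$. Our use of a large prediction as the worst case follows~\cite{WZ}. The notion of strong optimality, the algorithm \PRSR, and hence the shape of the optimal distributions are due to Li et al.~\cite{LCL}.

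\textbf{Cumulative Probabilities and Tight Constraints.} Antoniadis et al.~\cite{ACEPS} design, for each prediction, a cumulative distribution that keeps an error-dependent guarantee tight on chosen intervals. Dinitz et al.~\cite{DILMV} characterize optimal distributions under tail constraints by tightness conditions.

Closest to our method is the work of Kim and Fan~\cite{KF}, who minimize the expected cost under distributional advice subject to a fixed robustness budget. Their Lemma~5.1 is equivalent to our robustness criterion \eqref{eq:robust}. Their Theorems~5.2 and~5.3 show that the geometric envelope, cut off at one, is optimal in a class of cases that includes all sufficiently large point predictions. For the other point predictions they refer to an appendix result (Theorem~C.1), whose proof we have not examined. We claim no priority for the envelope or for the fixed-budget optimum. Strong optimality requires two further facts: robustness cannot be improved at the same consistency, and the worst-case pair is Pareto optimal. Our contribution is a single comparison that yields the fixed-budget optimum and both of these facts for \PRSR.

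\section{Problem Formulation}

Renting costs $1$ per day and buying costs an integer $b\ge2$. The season lasts $x\in\mathbb N_+$ days, and the algorithm is told a prediction $y\in\mathbb N_+$ of $x$. Nothing is revealed before the season ends, so a randomized algorithm amounts to a choice, for each $y$, of a distribution $\pi$ for the purchase day $T\in\mathbb N_+\cup\{\infty\}$. It pays $b+T-1$ if $T\le x$ and $x$ otherwise. Let $C_\pi(x)$ be its expected cost, and let $\R(\pi,x)=C_\pi(x)/\min\{b,x\}\ge1$ be its \emph{ratio} on day $x$.

\subsection{Weak and Strong Optimality}

The \textbf{prediction-specific consistency} and \textbf{robustness} of $\pi$ are
\[
\beta_y(\pi)=\R(\pi,y),\qquad \gamma_y(\pi)=\sup_x\R(\pi,x).
\]
We call $\pi$ \emph{$\gamma$-robust} if $\gamma_y(\pi)\le\gamma$. The classic consistency $\beta$ and robustness $\gamma$ of an algorithm are the suprema of these quantities over $y$. A pair is \emph{Pareto optimal} if no algorithm achieves a different pair that is at least as small in both coordinates.

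\begin{definition}[Weak and Strong Optimality~\cite{LCL}]
An algorithm is \textbf{weakly-optimal} if its pair $(\beta,\gamma)$ is Pareto optimal. It is \textbf{strongly-optimal} if, in addition, its pair $(\beta_y,\gamma_y)$ is Pareto optimal for every $y$.
\end{definition}

\subsection{The Algorithm of Li et al.}

Put $q=b/(b-1)$. The \emph{equalizing distribution} $\eq[i,j]$ is supported on $\{i,\dots,j\}$ and has the same ratio on all these days; this ratio is its robustness. \PRSR{} takes a parameter $\og\in[\,q^b/(q^b-1),\,b-2)$ and sets
\[
n=\Big\lceil\log_q\Big(1+\frac1{\og-1}\Big)\Big\rceil,\qquad \hg=1+\frac1{q^n-1}\le\og .
\]
The range of $\og$ forces $b\ge4$ and $2\le n\le b$. The purchase distribution is then computed as follows \cite[Appendix~D]{LCL}.

\medskip\noindent\textbf{Operation A} (for $y\ge b$). Start with $\pi=\eq[1,n]$ and $r=n$.
\begin{itemize}
\item[A1.] If $r=1$, return the distribution with mass $1/b$ on day $1$ and $1-1/b$ on day $b+1$. Otherwise, if $r\le y+1-b$, return $\pi$.
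\item[A2.] Move the mass of day $r$ to day $y+1$. If now $\R(\pi,y+1)<\hg$, decrease $r$ by one and go to A1.
\item[A3.] Redivide the mass on days $r$ and $y+1$ between them so that $\R(\pi,y+1)=\hg$, and return $\pi$.
\end{itemize}

\noindent\textbf{Operation B} (for $y<b$). Let $S_r=\{1,\dots,r\}\cup\{y+1,\dots,b\}$, and let $\rho_0$ be the robustness of $\eq[y+1,b]$. The target is $\min\{\rho_0,\hg\}$.
\begin{itemize}
\item[B1.] For $r=1,2,\dots$, solve for the vector of total mass one on $S_r$ whose ratio takes a common value $\rho_r$ on $S_r$. Stop at the first $r$ for which $\rho_r$ is at most the target.
\item[B2.] Return the vector of total mass one on $S_r$ whose ratio equals the target on $S_r\setminus\{r\}$.
\end{itemize}

\section{Randomized Ski Rental}\label{sec:rsr}

\subsection{Robust Algorithms Lie Below a Geometric Envelope}

Write $F_j=\Pr[T\le j]$ and $A_x=F_1+\dots+F_x$, with $A_0=0$. Rent is paid on day $j$ with probability $1-F_j$, so
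\begin{equation}\label{eq:cost}
C_\pi(x)=x+bF_x-A_x .
\end{equation}
The cost is nondecreasing in $x$. For every $N$, its limit satisfies
\begin{equation}\label{eq:tail}
C_\pi(\infty)=b+\sum_{j\ge1}(1-F_j)\ \ge\ b+N-A_N,\qquad\text{with equality if }F_{N+1}=1.
\end{equation}
Therefore
\begin{equation}\label{eq:robust}
\pi\text{ is $\gamma$-robust}\iff C_\pi(x)\le\gamma x\text{ for all }x<b,\text{ and }C_\pi(\infty)\le\gamma b .
\end{equation}
By \eqref{eq:cost}, the inequality $C_\pi(x)\le\gamma x$ is the same as
\begin{equation}\label{eq:day}
(b-1)F_x\le(\gamma-1)x+A_{x-1}.
\end{equation}
For $\gamma>1$, define the \emph{envelope}
\[
G_j=(\gamma-1)(q^j-1),\qquad j\ge0.
\]
Since $\sum_{j=0}^{x-1}q^j=(b-1)(q^x-1)$, the sequence $G$ satisfies \eqref{eq:day} with equality for every $x$, and it is the only such sequence. In particular, $\eq[1,n]$ has robustness $\hg$, and its cumulative probabilities are $\min\{G_j,1\}$ for $\gamma=\hg$.

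\begin{lemma}\label{lem:env}
\emph{(i)} Every $\gamma$-robust $\pi$ has $F_j\le G_j$ for all $j$. If $\gamma_y(\pi)<\gamma$, then $F_1<G_1$.

\emph{(ii)} For every $p\ge0$, the sequence $F_j=\min\{G_j,p\}$ satisfies \eqref{eq:day} for all $x$.
\end{lemma}

\subsection{One Comparison Covers All Predictions}

Fix $y$, and set
\[
k=y+1-b,\qquad N=\max\{y,b-1\}.
\]
The next lemma is the core of the proof.

\begin{lemma}\label{lem:compare}
Let $\pi^*$ be $\gamma$-robust, with cumulative probabilities $F^*$. Suppose that, for some $1\le r\le y$,
\[
F^*_j=G_j\quad(j<r),\qquad F^*_j=F^*_y\quad(r\le j\le y),
\]
and that one of the following holds:
\begin{itemize}
\item[\emph{(a)}] $r>k$, $F^*_{N+1}=1$, and $\R(\pi^*,x)=\gamma$ for $y<x\le N+1$;
\item[\emph{(b)}] $2\le r\le k$, and either $r=k$ or $F^*_y=1$.
\end{itemize}
Then every $\gamma$-robust $\pi$ has $\beta_y(\pi)\ge\beta_y(\pi^*)$, with strict inequality if $\gamma_y(\pi)<\gamma$. Consequently $\gamma_y(\pi^*)=\gamma$, and $(\beta_y(\pi^*),\gamma)$ is Pareto optimal under $y$.
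\end{lemma}

\subsection{The Algorithm of Li et al.\ is Strongly-Optimal for Every Price}

In terms of cumulative probabilities, each of the two operations only adjusts the height of the flat part. The stopping rules give conditions (a) and (b).

\begin{lemma}\label{lem:output}
For every $y$, \PRSR{} returns a well-defined distribution $\pi^*$ that satisfies the hypotheses of Lemma~\ref{lem:compare} for some $\gamma\le\hg$. If $\gamma<\hg$, then $\beta_y(\pi^*)=1$.
\end{lemma}

\begin{theorem}\label{thm:main}
For every $b$ and every $\og\in[\,q^b/(q^b-1),\,b-2)$, \PRSR{} is strongly-optimal. Its robustness is $\hg$ and its consistency is $\hb=n\hg/b$.
\end{theorem}

This contains \cite[Theorem~5.3]{LCL}. For fixed $\og$ and $b\to\infty$, we have $\hg\to\og$ and $n/b\to\ln\frac{\og}{\og-1}$. Thus $\hb\to\og\ln\frac{\og}{\og-1}$, which is the optimal asymptotic tradeoff of~\cite{KPS,WZ}.

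The proofs are in Appendix~\ref{app}. Lemmas~\ref{lem:compare} and~\ref{lem:output} give optimality under each prediction. Weak optimality follows once we show that a single prediction attains both suprema.

\section{Concluding Remarks}

The strong optimality of \PRSR{} follows from the shape of its cumulative distribution: it meets the envelope on an initial segment and is then flat up to the predicted day. Comparing against this shape replaces the perturbation and duality arguments, and it gives an exact statement for finite $b$.

\textbf{Future Directions.} Li et al.\ ask for explicit error-tolerant, strongly-optimal ski rental algorithms. Lemma~\ref{lem:env} remains valid in that setting, but consistency becomes a maximum over several days. It would be interesting to find the corresponding form of Lemma~\ref{lem:compare}.

\appendix
\section{Proofs for Section~\ref{sec:rsr}}\label{app}

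\subsection{Proofs of the Lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:env}]
(i) A $\gamma$-robust distribution satisfies \eqref{eq:day} for all $x$, and $G$ satisfies it with equality. Induction gives $F_j\le G_j$. If $\gamma_y(\pi)<\gamma$, then \eqref{eq:day} is strict at $x=1$.

(ii) Up to and including the first $x$ with $G_x>p$, the right side of \eqref{eq:day} equals $(b-1)G_x$, so \eqref{eq:day} holds. From then on the left side is constant and the right side increases.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:compare}]
Let $\pi$ be $\gamma$-robust. Put $\delta=F_y-F^*_y$, $E_x=A_x-A^*_x$, and $m=y-r+1\ge1$. For $j<r$, Lemma~\ref{lem:env} gives $F_j-F_j^*\le0$. For the $m$ days $r\le j\le y$, monotonicity of $F$ gives $F_j-F^*_j\le\delta$. Summing, we obtain $E_y\le m\delta$. Since $b-m=r-k$, equation \eqref{eq:cost} yields
\begin{equation}\label{eq:gap}
C_\pi(y)-C_{\pi^*}(y)=b\delta-E_y=(r-k)\,\delta+(m\delta-E_y).
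\end{equation}
The second term is nonnegative. We show that the first is too, and that one of them is positive when $\gamma_y(\pi)<\gamma$.

\smallskip\noindent\textbf{Case I: condition (a).} By \eqref{eq:tail},
\[
b+N-A_N\le C_\pi(\infty)\le\gamma b=C_{\pi^*}(\infty)=b+N-A^*_N ,
\]
so $E_N\ge0$. For $y<x\le N$, the distribution $\pi^*$ satisfies \eqref{eq:day} with equality. Subtracting gives $(b-1)(E_x-E_{x-1})\le E_{x-1}$, that is, $E_x\le qE_{x-1}$. Hence
\[
m\delta\ge E_y\ge q^{\,y-N}E_N\ge0,
\]
and $(r-k)\delta\ge0$. If $\gamma_y(\pi)<\gamma$, then $C_\pi(\infty)<\gamma b$, so $E_N>0$ and $(r-k)\delta>0$.

\smallskip\noindent\textbf{Case II: condition (b).} Either $r=k$, or $r<k$ and $\delta=F_y-1\le0$. In both cases $(r-k)\delta\ge0$. If $\gamma_y(\pi)<\gamma$, then $F_1<G_1=F^*_1$ because $r\ge2$, and so $E_y<m\delta$.

\smallskip
This proves both inequalities. Taking $\pi=\pi^*$ rules out $\gamma_y(\pi^*)<\gamma$, and Pareto optimality follows.
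\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:output}]
We treat the two operations in turn.

\smallskip\noindent\textbf{Case I: $y\ge b$.} Take $\gamma=\hg$, so that $G_n=1$. For $0\le p\le1$, let $\pi^p$ have $F_j=\min\{G_j,p\}$ for $j\le y$ and $F_{y+1}=1$. By \eqref{eq:robust} and Lemma~\ref{lem:env}(ii), $\pi^p$ is $\gamma$-robust exactly when
\[
\R(\pi^p,y+1)=\frac1b\Big(b+y-\sum_{j\le y}\min\{G_j,p\}\Big)
\]
is at most $\gamma$. This expression is continuous and strictly decreasing in $p$.

Operation A starts from the $\gamma$-robust distribution $\pi^{G_n}=\eq[1,n]$, and A2 turns $\pi^{G_r}$ into $\pi^{G_{r-1}}$. By the test in A2, the current distribution on each entry to A1 is $\pi^{G_r}$ and is $\gamma$-robust. There are three ways to stop.
\begin{itemize}
\item \emph{At A1 with $2\le r\le k$.} Either $r=n$, so that $F_y^*=1$, or the previous index $r+1$ exceeded $k$, so that $r=k$. Thus (b) holds.
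\item \emph{At A3.} Here $r>k$. The ratio on day $y+1$ is at least $\gamma$ for $p=G_{r-1}$ and at most $\gamma$ for $p=G_r$. So A3 returns $\pi^p$ for the unique $p\in[G_{r-1},G_r]$ at which it equals $\gamma$. Thus (a) holds.
\item \emph{At A1 with $r=1$.} The index $2$ passed A1, so $k=1$ and $y=b$. The last test in A2 gave $2-G_1<\hg$, which rearranges to $2-1/b<\hg$. Now take $\gamma=2-1/b$ instead, so that $G_1=1/b$. The output is $\pi^{G_1}$ for this $\gamma$. Its ratio is $1$ on day $b$ and $\gamma$ on day $b+1$. Thus it is $\gamma$-robust, (a) holds with $r=2$, and $\beta_y=1$.
\end{itemize}

\noindent\textbf{Case II: $y<b$.} Take $\gamma=\min\{\rho_0,\hg\}$. For $0\le p\le G_y$, set $F^p_j=\min\{G_j,p\}$ for $j\le y$, and define $F^p_{y+1},\dots,F^p_b$ by equality in \eqref{eq:day}. The sequence $F^p$ is nondecreasing, because \eqref{eq:day} holds on day $y$ and its right side increases with $x$. Its total mass $h(p)=F^p_b$ is positive, continuous, and strictly increasing in $p$.

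Formula \eqref{eq:cost} holds for any real vector of total mass one, and equality in \eqref{eq:day} is a homogeneous linear condition on $(\gamma-1,F)$. So for $0\le r\le y$, the equalizing system on $S_r$ has the unique solution
\[
F=F^{G_r}/h(G_r),\qquad \rho_r-1=(\gamma-1)/h(G_r).
\]
As $\gamma\le\rho_0$, we have $h(0)\le1$. Also $h(G_y)\ge1$: if $\gamma=\hg$, then $h(G_y)=G_b\ge G_n=1$, and if $\gamma=\rho_0$, then already $h(0)=1$. Hence B1 stops at some $r\le y$ with $h(G_{r-1})\le1\le h(G_r)$.

The equations in B2 force $F_j=G_j$ for $j<r$, a common value $p$ on days $r,\dots,y$, and equality in \eqref{eq:day} afterwards. The total mass is then a strictly increasing affine function of $p$ that agrees with $h$ on $[G_{r-1},G_r]$. So the unique solution is $F^p$, where $p\in[G_{r-1},G_r]$ and $h(p)=1$. This is a probability distribution. It is $\gamma$-robust by Lemma~\ref{lem:env}(ii) and \eqref{eq:robust}, and it satisfies (a) because $k\le0$. If $\gamma<\hg$, then $h(0)=1$, so $p=0$ and $\beta_y=1$.
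\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
By Lemmas~\ref{lem:compare} and~\ref{lem:output}, the pair $(\beta_y,\gamma_y)$ of \PRSR{} is Pareto optimal for every $y$, and $\gamma_y\le\hg$. For $y_0=b+n-1$, Operation A immediately returns $\eq[1,n]$, whose pair is $(\hb,\hg)$.

We claim that $\beta_y\le\hb$ for all $y$. This is clear if $\gamma_y<\hg$, since then $\beta_y=1$. Otherwise, by Lemma~\ref{lem:compare}, it suffices to exhibit one $\hg$-robust distribution with ratio $\hb$ on day $y$.

\smallskip\noindent\textbf{Case I: $y\ge b$.} The distribution $\eq[1,n]$ has this property.

\smallskip\noindent\textbf{Case II: $y<b$.} The distribution $\eq[1,b]$ has ratio $1+1/(q^b-1)\le\hg$ on every day. Applying Lemma~\ref{lem:compare} at $y_0$ gives
\[
1\le\hb\le1+1/(q^b-1)\le\hg .
\]
So $F_j=(\hb-1)(q^j-1)$ for $j<b$ and $F_b=1$ define a distribution $\sigma$. Its ratio is $\hb\le\hg$ on every day $x<b$, and it remains to bound $C_\sigma(\infty)$. Since $q^{b-1}<e$ and $b\ge4$,
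\[
W:=\sum_{j=1}^{b-1}(q^j-1)=bq^{b-1}-2b+1<(e-2)b+1\le b .
\]
Apply \eqref{eq:tail} with $N=b-1$, first to $\sigma$ and then to $\eq[1,n]$, whose cumulative probabilities are at most $(\hg-1)(q^j-1)$. This gives
\[
C_\sigma(\infty)=2b-1-(\hb-1)W,\qquad \hb b\ge 2b-1-(\hg-1)W .
\]
Therefore $C_\sigma(\infty)\le\hb b+(\hg-\hb)W\le\hg b$. So $\sigma$ is $\hg$-robust, and the claim follows.

\smallskip
The classic pair of \PRSR{} is thus $(\hb,\hg)$, and both suprema are attained at $y_0$. Suppose another algorithm has consistency at most $\hb$ and robustness at most $\hg$. Its pair under $y_0$ obeys the same bounds, so it equals $(\hb,\hg)$ by Pareto optimality under $y_0$. Its classic pair then equals $(\hb,\hg)$ as well. Hence \PRSR{} is weakly-optimal, and therefore strongly-optimal.
\end{proof}

\end{document}
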